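# Associative fusion of classical topological defects: branches, multiplicities and dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Topological defects of two-dimensional sigma models can be fused in target space by composing their supports and asking the differential data to descend. This prescription needs regular loci, gives no multiplicities and, as we show, is not associative. By allowing internal fields on the defect, we obtain a fusion law for all compact topological defects between compact backgrounds with $H$-flux. It is associative, always gives a smooth topological defect, and has a canonical decomposition into branches, singular loci included. We attach an integral operator to each defect and prove that fusion becomes composition of operators. With no symmetry assumption, this operator intertwines the Schrödinger operators $-4\Delta+\mathrm{Scal}-H^2/12$ of the two targets. Every classical defect therefore has a dimension that is multiplicative under fusion and additive over branches, and the backgrounds it joins have the same Perelman invariant. For regular families of branches we derive an explicit multiplicity formula. We apply these results to T-duality, TsT, WZW bi-branes of any rank and T-dual biconjugacy defects.

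## 1 Introduction

Topological lines are the symmetry operators of two-dimensional field theories [1]. In a unitary rational conformal field theory their algebra is tightly constrained [2,3]. Fusion is associative, and a product splits into simple lines with multiplicities. Each line has a positive quantum dimension, which is additive under splitting and multiplicative under fusion. We ask how much of this structure is present in a classical sigma model with an arbitrary target.

A classical defect between targets $X_L$ and $X_R$ is usually described by a submanifold $Y\subset X_L\times X_R$ with a two-form $F$ [4]. Kapustin and Setter determined when such a pair is topological [5]. Demulder and Wang recently proposed a fusion prescription for these data [6]. They form the fibre product of the supports, choose regular loci on which the two-form and connection descend to $X_L\times X_R$, and test each outcome for topologicality. They leave open the treatment of singular loci, associativity, higher-rank groups and the passage to defect operators.

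Our approach is to keep the intermediate field as a degree of freedom on the defect, and to let its equation of motion determine the branches. For compact defects between compact backgrounds, we prove the following.

1. **Closure and associativity.** The fibre product of two topological defects is always smooth, non-empty and topological, and this product is associative. The descent prescription already fails to be associative on a flat two-torus.
2. **Canonical branches.** Every product has a canonical partition into branches, compatible with iterated fusion. No regularity assumption or separate topologicality test is needed.
3. **Operator representation.** The Born–Infeld density of a defect $Z$ defines an operator $\widehat Z:L^2(X_R)\to L^2(X_L)$ with
$$\widehat{Z_1\star Z_2}=\widehat Z_1\widehat Z_2,\qquad \mathcal H_L\widehat Z=\widehat Z\,\mathcal H_R,\qquad \mathcal H=-4\Delta+\mathrm{Scal}-\tfrac1{12}H_{abc}H^{abc}.$$
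The norm $\mathsf d(Z)=\|\widehat Z\|$ is multiplicative under fusion and additive over branches.
4. **Multiplicities.** A regular family of branches contributes $\int\widehat Y_a\,d\nu(a)$, with an explicit measure $\nu$. This holds even when $F$ does not descend.

The central result is the intertwining relation in item 3. It follows from the classical gluing conditions alone.

Several ingredients have precedents. Kapustin and Setter remarked that closure under fusion requires extra fields on the defect [5]. Worldvolumes that are not embedded appear in [7], and our non-degeneracy condition is modelled on that of quasi-Hamiltonian spaces [8]. Fusion was phrased in Dirac geometry in [9], and cleanly composable Courant algebroid relations and generalised isometries were studied in [10,11]. Multiplicative volumes are known for flat tori [12] and for quasi-Hamiltonian spaces [13].

The closest precedent for item 3 is the work of Ševera and Valach [14]. They wrote $\mathcal H$ in Courant algebroid terms and proved that Poisson–Lie T-duality is compatible with the string background equations. Related results hold for torus bundles [15] and for relations equipped with compatible divergence operators [16]. These works start from a duality structure or from compatible auxiliary data. To our knowledge, the statement for an arbitrary topological defect is new.

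Our multiplicities are classical: they form a measure, and $\widehat Z$ acts only on zero modes. We do not construct integer fusion coefficients for general targets.

Section 2 reviews the defect data in a form that allows internal fields. Section 3 defines fusion and its branches and compares them with descent. Section 4 constructs the operators, dimensions and multiplicities. Section 5 treats examples and Section 6 concludes. Two longer derivations are given in the appendices.

## 2 Review: Classical defects with internal fields

### 2.1 Defect data

A background is a closed connected Riemannian manifold $(X,g)$ with a closed three-form $H$. We use the normalisation of [6], in which $2\pi\alpha'=1$. A defect is a non-empty closed manifold $Z$ with a smooth map and a two-form,
$$j=(p_L,p_R):Z\to X_L\times X_R,\qquad dF=p_L^*H_L-p_R^*H_R. \tag{2.1}$$
Locally $F=p_L^*b_L-p_R^*b_R+dA$, where $db=H$. The defect line carries a field $z\in Z$ with $j(z)=(\phi_L,\phi_R)$ and action $\int z^*A$. Global connection data for $A$ will be needed only when we discuss holonomies.

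We write $w_L=p_{L*}w$ and $w_R=p_{R*}w$ for $w\in TZ$. The internal directions are $V=\ker j_*$, and their dimension may jump. The defect is *non-degenerate* if at every point
$$V\cap\ker F=0. \tag{2.2}$$
It is *ordinary* if $j$ is an embedding. Ordinary defects are those of [5,6], and they are non-degenerate because $V=0$.

Let $G=g_L\oplus(-g_R)$. Let $u=\partial_0z$ be the velocity along the defect and $v=(\partial_1\phi_L,\partial_1\phi_R)$ the normal derivative. Varying the action gives
$$G(v,j_*w)=F(u,w)\qquad\text{for all }w\in TZ. \tag{2.3}$$
Solutions $(u,v)$ are called allowed pairs. Setting $w=u$ gives $G(j_*u,v)=0$, which is conformality. The defect is *topological* if the remaining stress-tensor component is also continuous [5]:
$$G(j_*u,j_*u)+G(v,v)=0\qquad\text{for all allowed pairs.} \tag{2.4}$$

### 2.2 Chiral form of the topological condition

The following criterion extends the description in [5] to defects with internal fields.

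**Topologicality criterion.** *A non-degenerate defect is topological if and only if $\dim X_L=\dim X_R=n$ and there are smooth bundle maps $U_\pm:p_L^*TX_L\to TZ$ and isometries $\rho_\pm:p_L^*TX_L\to p_R^*TX_R$ such that*
$$j_*U_\pm(e)=(e,\rho_\pm e),\qquad F(U_\pm(e),w)=\pm\big[g_L(e,w_L)-g_R(\rho_\pm e,w_R)\big]. \tag{2.5}$$
*These maps are unique.*

To prove this, let $n_L,n_R$ be the dimensions of the targets. The image of $(u,v)\mapsto\iota_uF-j^*G(v,\cdot)$ has annihilator $V\cap\ker F=0$, so this map is onto $T^*Z$. Allowed pairs therefore form a smooth bundle of rank $n_L+n_R$. By (2.2), an allowed pair is determined by the two vectors $x_\pm=\frac12(j_*u\pm v)$.

If (2.4) holds, then $G(x_\pm,x_\pm)=0$. Each of $x_+$ and $x_-$ then ranges over a null subspace of $G$. Such a subspace is the graph of a partial isometry and has dimension at most $\min(n_L,n_R)$. Hence $n_L+n_R\le2\min(n_L,n_R)$. Equality must hold, so $n_L=n_R$, and $x_\pm$ range independently over the graphs of two isometries $\rho_\pm$. The allowed pairs with $x_\mp=0$ define $U_\pm$.

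Conversely, given (2.5), the pairs
$$u=U_+(e)+U_-(e'),\qquad v=j_*U_+(e)-j_*U_-(e') \tag{2.6}$$
are allowed and satisfy (2.4). They span $2n$ dimensions, so they are all the allowed pairs. ∎

From now on, "defect" means a non-degenerate topological defect. By (2.5), $p_L$ and $p_R$ are submersions. Since $Z$ is compact and the targets are connected, both are surjective fibre bundles.

## 3 Classical fusion without descent

**Composition.** Let $Z_1$ be a defect from $X_L$ to $X_I$, and $Z_2$ a defect from $X_I$ to $X_R$. We define
$$Z_1\star Z_2=Z_1\times_{X_I}Z_2,\qquad F=F_1+F_2, \tag{3.1}$$
and take the tensor product of any connection data. This is the raw correspondence of [6], now regarded as a defect in its own right. Both maps to $X_I$ are surjective submersions, so it is a non-empty closed manifold. The flux $H_I$ cancels in $dF$. Set
$$U_\pm(e)=\big(U^1_\pm(e),\,U^2_\pm(\rho^1_\pm e)\big),\qquad \rho_\pm=\rho^2_\pm\rho^1_\pm. \tag{3.2}$$
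These satisfy (2.5), because the two terms containing $g_I$ cancel.

It remains to check non-degeneracy. Let $u=(u_1,u_2)\in V\cap\ker F$ have intermediate component $u_I$. The vector $w=(U^1_+(e),U^2_-(\rho^1_+e))$ is tangent to the fibre product, and (2.5) gives
$$0=F(w,u)=-2g_I(\rho^1_+e,u_I).$$
Thus $u_I=0$, so $u_1$ and $u_2$ are internal directions of $Z_1$ and $Z_2$. Any $w_1\in TZ_1$ extends to the tangent vector $(w_1,U^2_+(w_{1I}))$. Pairing this with $u$ gives $F_1(u_1,w_1)=0$, so $u_1=0$ by (2.2). In the same way $u_2=0$.

**Resulting closure.** *The fusion of two defects is a defect, with gluing isometries (3.2). Fusion is associative, and the diagonal with $F=0$ is its unit.*

Associativity holds because both bracketings are the triple fibre product with two-form $F_1+F_2+F_3$. The reverse defect $Z^\vee$ is obtained by exchanging $p_L$ and $p_R$ and replacing $F$ by $-F$.

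**Fusion branches.** Equation (2.3) can be solved for $v$ exactly when $\iota_uF$ annihilates $V$. By (2.6), the possible velocities of the defect field are therefore
$$\mathcal D=\{u\in TZ:\ F(u,V)=0\}=\operatorname{im}U_++\operatorname{im}U_-. \tag{3.3}$$
The rank of $\mathcal D$ may jump. The second expression shows that it is nevertheless spanned by the smooth vector fields $U_\pm(e)$, where $e$ runs over sections of $p_L^*TX_L$.

We use Sussmann's orbit theorem [17]. For any family of smooth vector fields, consider the sets of points joined by finite sequences of their flows. The theorem states that these orbits are connected injectively immersed submanifolds, to which every field of the family is tangent. We define the *branches* of $Z$ to be the orbits of the fields $U_\pm(e)$. They partition $Z$ and have three properties.

*(a) The defect field of a classical solution never leaves its branch.* Its velocity is $U_+(e(t))+U_-(e'(t))$. Locally it is thus an integral curve of a time-dependent vector field tangent to every orbit, and uniqueness of solutions keeps it in one orbit.

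*(b) Any submanifold $Z'$ with $\mathcal D\subset TZ'$, and in particular any branch, imposes the same gluing conditions as $Z$.* The allowed pairs of $(Z',F|_{Z'})$ give a space of vectors $(j_*u,v)$ that is null for the quadratic form $G(j_*u,v)$. Its dimension is therefore at most $2n$. It contains the $2n$-dimensional space belonging to $Z$, so the two coincide. Consequently, if $F|_{Z'}$ descends along a submersion onto a submanifold of $X_L\times X_R$, the descended pair is automatically topological, with the same $\rho_\pm$.

*(c) Each branch of $Z_1\star Z_2$ projects onto a branch of $Z_1$ and onto a branch of $Z_2$.* By (3.2) and the argument in (a), its projection lies in one branch. It fills that branch, because the generating vector fields on each factor lift to complete generating fields on the product.

By (c), the part of $Z_1\star Z_2\star Z_3$ lying over a branch of $Z_1\star Z_2$, or over a branch of $Z_2\star Z_3$, is a union of branches. Decomposing after each fusion therefore gives the same final branches in either order.

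**Relation to descent.** The prescription of [6] selects loci $Z'$ that contain connected components of the fibres of $j$, and requires $F|_{Z'}$ to be horizontal. When $V$ is the tangent space to these fibres, horizontality says $TZ'\subset\mathcal D$. The equations of motion instead lead to $\mathcal D\subset TZ'$. The two notions agree when $TZ'=\mathcal D$, and then (b) makes the topologicality test of [6] unnecessary.

A smaller locus can descend to a defect with the wrong gluing conditions. To detect this, put $V_0=V\cap\mathcal D$, the kernel of $F|_V$. Non-degeneracy gives $\dim\mathcal D=\dim Z-\dim V$, and $V/V_0$ is symplectic. Hence
$$\dim j_*\mathcal D=\dim Z-\dim V-\dim V_0\equiv\dim Z\pmod 2. \tag{3.4}$$
An ordinary defect that shares the gluing conditions of $Z$ at a point has tangent space $j_*\mathcal D$ there. Its dimension must therefore have the parity of $\dim Z$.

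**Descent is not associative.** Take every target to be $\mathbb R^2/2\pi\mathbb Z^2$, with $g=\frac1{2\pi}\mathbf 1$ and $b=0$. Let $J=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$, and define two space-filling defects by
$$F_P=\frac1{2\pi}\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad F_Q=\frac1{2\pi}\begin{pmatrix}J&1+J\\-1+J&J\end{pmatrix}. \tag{3.5}$$
Both have periods in $2\pi\mathbb Z$, so they carry line bundles. Both obey $(G^{-1}F)^2=1$, so they are topological.

Write $\star_{\rm d}$ for the product of [6]. In the composition of $Q$ with $P$, every fibre of $j$ is the intermediate torus, on which $F$ restricts to $J/2\pi\neq0$. No locus is horizontal, so $Q\star_{\rm d}P$ is empty. In the composition of $P$ with $P^\vee$, the two-form is $\frac1{2\pi}d(x_L^i-x_R^i)\wedge dx_I^i$. Horizontality makes $x_L-x_R$ constant and trivial holonomy makes it zero, which gives the identity defect. Therefore
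$$(Q\star_{\rm d}P)\star_{\rm d}P^\vee=\emptyset,\qquad Q\star_{\rm d}(P\star_{\rm d}P^\vee)=Q. \tag{3.6}$$
This answers the associativity question of [6] in the negative. We compute $Q\star P$ in Section 5.1.

## 4 Defect operators and dimensions

### 4.1 The Born–Infeld operator

The Born–Infeld volume of a brane is the semiclassical form of its $g$-factor [18]. We use the corresponding density as an integral kernel. Consider the bilinear form
$$\mathcal E=p_L^*g_L+p_R^*g_R+F$$
on $TZ$. If $\mathcal E(u,\cdot)=0$, then $\mathcal E(u,u)=0$ gives $u\in V$, and hence $\iota_uF=0$. So $\mathcal E$ is invertible by (2.2), and
$$\mu=2^{-n/2}(2\pi)^{-(\dim Z-n)/2}\,|\det\mathcal E|^{1/2} \tag{4.1}$$
is a smooth positive density on all of $Z$. Define the bounded operator $\widehat Z:L^2(X_R)\to L^2(X_L)$ by
$$\langle f,\widehat Zf'\rangle=\int_Z p_L^*f\;p_R^*f'\;\mu.$$
Reversal transposes $\mathcal E$, so $\widehat{Z^\vee}=\widehat Z^\dagger$.

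Equation (2.5) gives
$$\mathcal E(U_+(e),w)=2g_L(e,w_L),\quad \mathcal E(w,U_+(e))=2g_R(\rho_+e,w_R),\quad \mathcal E(U_-(e),w)=2g_R(\rho_-e,w_R). \tag{4.2}$$
Let $N=\ker p_{L*}$. By the first identity, $\mathcal E$ is block triangular on $TZ=\operatorname{im}U_+\oplus N$, with first block $2g_L$. Therefore
$$(\widehat Zf')(x)=\int_{p_L^{-1}(x)}p_R^*f'\;\big|\det(\mathcal E|_N/2\pi)\big|^{1/2}. \tag{4.3}$$
In particular, the diagonal gives the identity operator.

For an ordinary defect this simplifies further. There $N$ is spanned by the vectors $U_+(e)-U_-(e)$, and $p_{R*}$ identifies it with the image of $1-O$, where $O=\rho_+\rho_-^{-1}$. By (4.2), $\mathcal E|_N=2g_R((1-O)^{-1}\cdot,\cdot)$ on this image. The fibre density in (4.3) is then
$$\mathrm{vol}_N\;\det{}'\big(\pi(1-O)\big)^{-1/2}, \tag{4.4}$$
where $\mathrm{vol}_N$ is induced by $g_R$ and the prime omits zero eigenvalues.

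**Fusion as composition.** For $Z=Z_1\star Z_2$ there is an exact sequence $0\to N_2\to N\to N_1\to0$. Split it by lifting $u\in N_1$ to $\tilde u=(u,U_+^2(u_I))$. For any $w=(w_1,w_2)\in N$,
$$\mathcal E(\tilde u,w)=g_R(\rho^2_+u_I,w_R)+F_1(u,w_1)+g_I(u_I,w_I)-g_R(\rho^2_+u_I,w_R)=\mathcal E_1(u,w_1).$$
On $N_2$ the form $\mathcal E$ equals $\mathcal E_2$. Thus $\mathcal E|_N$ is block triangular with diagonal blocks $\mathcal E_1|_{N_1}$ and $\mathcal E_2|_{N_2}$. Fubini's theorem applied to (4.3) gives
$$\boxed{\ \widehat{Z_1\star Z_2}=\widehat Z_1\,\widehat Z_2\ } \tag{4.5}$$

### 4.2 Intertwining and the sum rule

Each background has the Schrödinger operator
$$\mathcal H=-4\Delta+S,\qquad S=\mathrm{Scal}-\tfrac1{12}H_{abc}H^{abc},\qquad \Delta=\operatorname{div}\operatorname{grad}.$$
Its lowest eigenvalue $\lambda$ is simple, with a normalised positive eigenfunction $\psi=e^{-\Phi}$. The number $\lambda$ is Perelman's invariant in the presence of flux [19,20]. It gives the leading correction to the central charge, and $\Phi$ is the associated dilaton [21].

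Let $f\in C^\infty(X_L)$ and $f'\in C^\infty(X_R)$. In Appendix A we prove the following pointwise identity on $Z$, with pullbacks understood:
$$f\,\mathcal H_Rf'-f'\,\mathcal H_Lf=4\operatorname{div}_\mu W. \tag{4.6}$$
Here $W=U_+(e)$ for a global section $e$ built from $f$ and $f'$.

Let $E\subset Z$ be any Borel set that is a union of branches, and define $\widehat E$ by restricting $\mu$ to $E$. The flow of $W$ preserves $E$. Differentiating the volume of $E$ along this flow gives $\int_E\operatorname{div}_\mu W\,\mu=0$.

**Resulting intertwining relation.** *For every defect $Z$ and every Borel union of branches $E$, including $E=Z$,*
$$\boxed{\ \langle\mathcal H_Lf,\widehat Ef'\rangle=\langle f,\widehat E\,\mathcal H_Rf'\rangle\ } \tag{4.7}$$

By elliptic regularity, $\widehat E$ maps each eigenspace of $\mathcal H_R$ into the eigenspace of $\mathcal H_L$ with the same eigenvalue. The function $\widehat Z\psi_R$ is positive, so it cannot be orthogonal to $\psi_L$. It follows that
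$$\lambda_L=\lambda_R,\qquad \widehat E\psi_R=\mathsf d(E)\,\psi_L,\qquad \mathsf d(E):=\int_Ee^{-\Phi_L-\Phi_R}\,\mu. \tag{4.8}$$
We call $\mathsf d$ the *dimension*. The middle equation is a dilaton transformation law for an arbitrary topological defect.

Applying (4.8) to $Z$ and $Z^\vee$, the Cauchy–Schwarz inequality gives
$$\Big|\int_Z ff'\mu\Big|^2\le\int_Z f^2\frac{\psi_R}{\psi_L}\,\mu\int_Z f'^2\frac{\psi_L}{\psi_R}\,\mu=\mathsf d(Z)^2\|f\|^2\|f'\|^2.$$
The ground states attain equality, so $\mathsf d(Z)=\|\widehat Z\|=\mathsf d(Z^\vee)$.

**Resulting sum rule.** Combining (4.5) with (4.8), *for every countable partition of $Z_1\star Z_2$ into Borel unions of branches $E_i$,*
$$\boxed{\ \mathsf d(Z_1)\,\mathsf d(Z_2)=\mathsf d(Z_1\star Z_2)=\sum_i\mathsf d(E_i)\ } \tag{4.9}$$

**Obstructions to defects.** No compact classical topological defect joins backgrounds with different $\lambda$. For example, $S$ is a non-zero constant proportional to $1/k$ in a WZW model. Two levels of the same simple group therefore cannot be joined, whatever symmetry the defect breaks.

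If $j(Z)$ has measure zero, as it does when $\dim Z<2n$, then $\mathcal H_L$ and $\mathcal H_R$ share infinitely many eigenvalues. Otherwise (4.7) would make the kernel of $\widehat Z$ a finite sum of products of smooth eigenfunctions. But this kernel is a non-zero measure supported on $j(Z)$.

### 4.3 Multiplicities

We now express a product through ordinary defects. A *regular family* is an open set $E\subset Z$ with a proper surjective submersion $E\to\mathcal A$ whose level sets $Z_a$ satisfy two conditions:

- $TZ_a=\mathcal D+V$.
- The map $j$ sends $Z_a$ onto a connected ordinary defect $Y_a$ with the same isometries $\rho_\pm$.

Each $Z_a$ is compact and tangent to $\mathcal D$, so it is a union of branches. We do not require $F$ to descend.

Put $r=\dim\mathcal A$ and $2m=r+\dim V$. Choose coordinates $a^i$ on $\mathcal A$ and lifts $c_i\in TZ$ of $\partial/\partial a^i$. Appendix B proves that
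$$\widehat E=\int_{\mathcal A}\widehat Y_a\,d\nu(a),\qquad \frac{d\nu}{d^ra}=\int_{Z_a\cap j^{-1}(y)}\Big|\,\iota_{c_r}\cdots\iota_{c_1}\frac{F^m}{m!\,(2\pi)^m}\Big|. \tag{4.10}$$
The last integral is independent of the lifts and of $y\in Y_a$. For $r=0$ it is the Liouville volume of the fibre in units of $2\pi$. For a finite fibre it is the number of sheets.

**Relation to fibre holonomy.** Suppose the fibres are tori on which $F$ vanishes, so that $r=\dim V$, and suppose connection data are given. The connection is flat on each fibre. Let $e^{i\vartheta_l}$ be its holonomies around a basis of cycles $\gamma_l$.

The bulk potentials are pulled back by $j$, so they have no components along $V$. Stokes' theorem therefore gives $\partial\vartheta_l/\partial a^i=\oint_{\gamma_l}\iota_{c_i}F$. The forms $\iota_{c_i}F$ are closed on the fibre, being variations of flat connections. The integral of their wedge product is thus the determinant of their periods, and
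$$d\nu=\frac{|d\vartheta_1\wedge\dots\wedge d\vartheta_r|}{(2\pi)^r}. \tag{4.11}$$
The branches selected by the holonomy condition of [6] therefore form a lattice in the local coordinates $\vartheta_l$, with one branch per unit of $\nu$.

## 5 Examples of classical fusion

### 5.1 T-duality and TsT defects

**Circle T-duality.** Let $Y_T$ be a degree-$p$ T-duality defect between two circle bundles, such as the Hopf defect of [6]. The radii may vary over the base and obey $r_Lr_R=p/2\pi$. The fibre of $p_L$ is the dual circle, so (4.3) gives
$$\widehat Y_Tf'=\sqrt{2\pi}\,r_R\,\overline{f'},\qquad \widehat Y_T^\dagger f=\sqrt{2\pi}\,r_L\,\overline f,$$
where the bar is the circle average. Thus $\widehat Y_T\widehat Y_T^\dagger$ is $p$ times the projector onto invariant functions, and
$$\mathsf d(Y_T)=\sqrt p,\qquad r_Le^{-2\Phi_L}=r_Re^{-2\Phi_R}.$$
These are the exact quantum dimension of the free-boson defect [22] and Buscher's dilaton shift [23]. They check the normalisation (4.1).

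For the Hopf defect, $Y_T\star Y_T^\vee$ has $F=-\frac p{2\pi}d\delta\wedge d\widetilde\phi_I$, with $\delta=\phi_L-\phi_R$. Its branches are the level sets of $\delta$, and $d\nu=\frac p{2\pi}d\delta$. The total mass $p$ equals the number of shift defects found in [6].

**TsT.** For an integer shear $\ell=p\zeta/2\pi\ne0$, the threefold product $Z$ is a connected $|\ell|$-sheeted covering of the TsT defect $Y^{\rm TsT}_\zeta$ of [6]. Here $V=0$, so $Z$ is a single branch. Equations (4.9) and (4.10) give
$$\widehat Z=|\ell|\,\widehat Y_\zeta^{\rm TsT},\qquad \mathsf d(Y_\zeta^{\rm TsT})=\frac p{|\ell|}=\frac{2\pi}{|\zeta|}.$$
In [6] the sheets are identified to obtain a rank-one defect, and the rank-$|\ell|$ pushforward is mentioned as an alternative. The sum rule shows that the multiplicity $|\ell|$ must be kept.

**The torus product.** For the defects (3.5), $Q\star P$ is a six-torus. Since $J^{-1}$ is integral, we can complete the square by an integer linear shift of $x_I$. This splits off an internal two-torus with form $J/2\pi$ and leaves a space-filling defect $Q'$ with
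$$F_{Q'}=\frac1{2\pi}\begin{pmatrix}-J&J-1\\J+1&-J\end{pmatrix}.$$
The internal torus has $\nu=1$. Hence $\widehat Q\widehat P=\widehat{Q'}$, with $\mathsf d(P)=1$ and $\mathsf d(Q)=\mathsf d(Q')=\sqrt2$.

### 5.2 WZW bi-branes of any rank

Let $K$ be compact, simple and simply connected, of rank $r$, with Weyl vector $\varrho$. The metric is $\frac k{4\pi}(\cdot,\cdot)$, where long roots have squared length two. For $\xi$ in the open alcove, let $C_\xi$ be the conjugacy class of $\exp2\pi\xi$, and let $B_\xi=\{g_Lg_R^{-1}\in C_\xi\}$. This bi-brane preserves both currents [4]. In our language, $U_+$ and $U_-$ generate the simultaneous left and right translations of $(g_L,g_R)$.

**Dimension.** The map $O$ rotates the plane of a root $\beta$ by $\pm2\vartheta_\beta$, where $\vartheta_\beta=\pi(\beta,\xi)$. Relative to the flag manifold, each root plane contributes $\frac k\pi\sin^2\vartheta_\beta$ to the volume of $C_\xi$. It contributes $(2\pi\sin\vartheta_\beta)^{-1}$ to the determinant factor in (4.4). The flag manifold has the standard volume $\prod_{\beta>0}2\pi/(\beta,\varrho)$, so
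$$\mathsf d(B_\xi)=\prod_{\beta>0}\frac{k\sin\pi(\beta,\xi)}{\pi(\beta,\varrho)}.$$
This is the familiar large-level form of the quantum dimension; compare [13].

**Fusion branches.** By (3.2), the branches of $B_{\xi_1}\star B_{\xi_2}$ are the $K\times K$ orbits of triples $(g_L,g_I,g_R)$. They are labelled by $(C_{\xi_1}\times C_{\xi_2})/K$, including its singular points. These orbits also appear in the study of WZW junctions [24].

Let $\mathcal A$ consist of those $\xi$ in the open alcove for which $\exp2\pi\xi$ is a regular value in the image of the multiplication map $C_{\xi_1}\times C_{\xi_2}\to K$. The sets $j^{-1}(B_\xi)$ form a regular family, since $j_*\mathcal D=TB_\xi$ and $\rho_\pm$ depend only on $(g_L,g_R)$.

The cokernel of the differential of multiplication is an intersection of two Cartan subalgebras, which is generically zero. By analyticity and Sard's theorem, the family has full measure.

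**Resulting fusion.** We obtain
$$\widehat B_{\xi_1}\widehat B_{\xi_2}=\int_{\mathcal A}\widehat B_\xi\,d\nu(\xi).$$
On this family $\dim V=\dim K-2r$ and $\dim V_0=r$, so $F|_V$ has rank $\dim K-3r$. This is positive for every $K\ne SU(2)$. In higher rank, descent therefore misses all of these channels.

The space $V/V_0$ is tangent to the moduli space of flat connections on a three-holed sphere [8]. The volumes of these spaces are computed in [13], and their quantisation gives the Verlinde coefficients [25].

For $SU(2)$ with class angle $\alpha$, we have $\mathsf d(B_\alpha)=\frac k\pi\sin\alpha$. The product of two uniformly distributed elements of $C_\alpha$ and $C_\beta$ has class angle distributed as $\sin\gamma\,d\gamma/(2\sin\alpha\sin\beta)$. Hence $d\nu=\frac k{2\pi}d\gamma$ on the allowed interval. By (4.11), the classes with trivial fibre holonomy are spaced by two units in $k\gamma/\pi$, in agreement with [26].

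### 5.3 T-dual biconjugacy defects

Let $Z=B_\alpha\star Y_T$, where $0<\alpha<\pi$ and $Y_T$ is the degree-one defect from $SU(2)_k$ to the lens space $L(k,1)$. The analysis in [6] finds two regular branches, leaves the fold between them unassigned, and obtains an extra three-dimensional defect at $\alpha=\pi/2$.

**Fusion branches.** The manifold $Z$ is a circle bundle over $B_\alpha$, so it is connected and six-dimensional. Since $B_\alpha$ is a single branch, property (c) shows that every branch of $Z$ projects onto all of it. Every branch therefore contains a point with $g_L=g_Ie^{i\alpha\sigma_3}$.

An internal direction must move $g_I$ along its Hopf fibre, $g_I\mapsto g_Ie^{i\epsilon\sigma_3}$, while keeping $\frac12\mathrm{tr}(g_Lg_I^{-1})$ fixed. At the chosen point this trace becomes $\cos(\alpha-\epsilon)$, whose derivative at $\epsilon=0$ is $\sin\alpha\neq0$. So $V=0$ and $\mathcal D=TZ$ there. Every branch is therefore six-dimensional, and hence open.

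**Resulting fusion.** Since $Z$ is connected, *$B_\alpha\star Y_T$ is a single smooth branch, with $\mathsf d=\frac k\pi\sin\alpha$.*

The two sheets of [6] are parts of this branch, and the fold is a singularity only of the map $j$. The extra defect at $\alpha=\pi/2$ is topological in its own right. It is not a channel of this product, because by (3.4) a three-dimensional defect cannot share the gluing conditions of $Z$. This matches the quantum expectation that fusing a simple defect with an invertible one gives a simple defect.

## 6 Summary and conclusions

Once internal fields are allowed, compact classical topological defects close under an associative fusion, and their equations of motion determine the branches. The Born–Infeld density turns fusion into composition of operators that intertwine the Schrödinger operators $\mathcal H$. This gives a dimension, a sum rule, a dilaton law and spectral obstructions for general backgrounds. The examples are compared below.

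| Product | Descent prescription | Present result |
|---|---|---|
| $Y_T\star Y_T^\vee$ | $p$ shift defects | a circle of shifts, of total multiplicity $p$ |
| TsT with integer shear | one defect, after identifying sheets | multiplicity equal to the number of sheets |
| $Q\star P$ on $T^2$ | empty | $Q'$ with multiplicity one |
| $B_{\xi_1}\star B_{\xi_2}$, rank at least two | no generic channel | $\int\widehat B_\xi\,d\nu$ |
| $B_\alpha\star Y_T$ | two branches, and a third at $\alpha=\pi/2$ | one branch |

Two problems remain open.

**Integer multiplicities.** The operator $\widehat Z$ does not see flat connections or winding states. Replacing $\nu$ by integers requires quantising the internal fields compatibly with fusion. Equations (4.10) and (4.11) give the phase-space volumes that such a quantisation should reproduce semiclassically.

**Non-compact defects.** Identity (4.6) is local, so it also holds for non-compact defects such as those of Poisson–Lie T-duality [9]. Its integral can then have boundary terms, which we have not analysed.

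## A Derivation of the local intertwining identity

Choose a local orthonormal frame $e_a$ of $p_L^*TX_L$ over $Z$. Put $\tilde e_a=\rho_+e_a$ and $U_a=U_+(e_a)$. With $\nabla$ the pulled-back Levi-Civita connection, define
$$\theta^a(w)=g_L(e_a,w_L),\qquad \omega_{ab}(w)=g_L(\nabla_we_a,e_b),$$
$$l_{cab}=\omega_{ab}(U_c),\qquad t_a=l_{cac},\qquad h_{abc}=H_L(e_a,e_b,e_c).$$
A tilde denotes the same object built from $X_R$ and $\tilde e_a$, with the same $U_a$. Repeated indices are summed, and $\alpha\wedge\beta=\alpha\otimes\beta-\beta\otimes\alpha$.

From (2.5) and the absence of torsion,
$$\theta^b(U_a)=\tilde\theta^b(U_a)=\delta_a^b,\qquad \iota_{U_a}F=\theta^a-\tilde\theta^a,\qquad d\theta^a=\omega_{ab}\wedge\theta^b. \tag{A.1}$$
Cartan's formula and (2.1) then give
$$\mathcal L_{U_a}\theta^b=l_{abc}\theta^c+\omega_{ab},\qquad \mathcal L_{U_a}F=\omega_{ac}\wedge\theta^c+\tfrac12h_{abc}\theta^b\wedge\theta^c-(\text{tilded terms}). \tag{A.2}$$
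Since $U_a$ projects to an orthonormal frame,
$$\Delta_Lf=(U_aU_a+t_aU_a)f,\qquad \mathrm{Scal}_L=-(d\omega_{ab}-\omega_{ac}\wedge\omega_{cb})(U_a,U_b), \tag{A.3}$$
and likewise on the right.

The calculation below is related to the frame formula for the generalised scalar curvature in [14]. Here, however, the frames need not come from either target, and $[U_a,U_b]$ need not lie in $\mathcal D$.

### A.1 Divergence of the chiral lifts

Write $\mathcal E=\theta^c\otimes\theta^c+\tilde\theta^c\otimes\tilde\theta^c+F$ and apply (A.2). The terms containing $l_{abc}$ and $\tilde l_{abc}$ cancel by antisymmetry, leaving
$$\mathcal L_{U_a}\mathcal E=(2\omega_{ac}+h_{abc}\theta^b)\otimes\theta^c+\tilde\theta^c\otimes(2\tilde\omega_{ac}+\tilde h_{abc}\tilde\theta^b).$$
By (4.2), $2\theta^c=\mathcal E(U_c,\cdot)$ and $2\tilde\theta^c=\mathcal E(\cdot,U_c)$. Hence
$$\mathcal L_{U_a}\mathcal E=\mathcal E(M_a\cdot,\cdot)+\mathcal E(\cdot,\tilde M_a\cdot),\qquad M_a=U_c\otimes\big(\omega_{ac}+\tfrac12h_{abc}\theta^b\big).$$
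The trace of $M_a$ is $t_a$, and that of $\tilde M_a$ is $\tilde t_a$. Differentiating the determinant in (4.1) gives
$$\operatorname{div}_\mu U_a=\tfrac12(t_a+\tilde t_a). \tag{A.4}$$
The replacement $(F,H)\to(-F,-H)$ exchanges $U_+$ with $U_-$ and preserves $\mu$. The analogous formula therefore holds for $U_-$.

### A.2 Comparison of the scalar curvatures

Let $w_{ab}=[U_a,U_b]$. By (A.1), $\kappa_{abc}:=\theta^c(w_{ab})=l_{abc}-l_{bac}$. Using $\iota_{w_{ab}}=\mathcal L_{U_a}\iota_{U_b}-\iota_{U_b}\mathcal L_{U_a}$ and (A.2),
$$\iota_{w_{ab}}F=2\omega_{ab}+(\kappa_{abc}-h_{abc})\theta^c-(\text{tilded terms}). \tag{A.5}$$

We evaluate this one-form on two vectors. On $U_c$, the left side equals $-(\kappa_{abc}-\tilde\kappa_{abc})$ by (A.1). With $\hat l_{abc}=l_{abc}+l_{bca}+l_{cab}$, this gives
$$C_{abc}:=2\hat l_{abc}-h_{abc}=\tilde C_{abc}. \tag{A.6}$$
On $w_{ab}$ itself, the left side vanishes. Summing over $a$ and $b$ gives
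$$I:=\omega_{ab}(w_{ab})+\tfrac12(\kappa_{abc}-h_{abc})\kappa_{abc}=\tilde I. \tag{A.7}$$
This second identity controls the components of $w_{ab}$ outside $\mathcal D$.

Put $x=l_{abc}l_{abc}$ and $y=l_{abc}l_{bac}$, and let a dot denote full contraction. Then
$$\kappa\cdot\kappa=2x-2y,\qquad \hat l\cdot\hat l=3x-6y,\qquad h\cdot\kappa=\tfrac23\,h\cdot\hat l.$$
The two terms of the scalar curvature in (A.3) are
$$d\omega_{ab}(U_a,U_b)=2U_at_a-\omega_{ab}(w_{ab}),\qquad (\omega_{ac}\wedge\omega_{cb})(U_a,U_b)=-t_at_a+y.$$
Eliminating $\omega_{ab}(w_{ab})$ in favour of $I$ gives
$$\mathrm{Scal}_L=-2U_at_a-t_at_a+I-\tfrac13\hat l\cdot\hat l+\tfrac13h\cdot\hat l.$$
The last two terms equal $\frac1{12}(h\cdot h-C\cdot C)$. Thus $S_L+2U_at_a+t_at_a=I-\frac1{12}C\cdot C$. The same computation applies on the right, so (A.6) and (A.7) imply
$$S_L+2U_at_a+t_at_a=S_R+2U_a\tilde t_a+\tilde t_a\tilde t_a. \tag{A.8}$$

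### A.3 The divergence identity

Set $\tau_a=\frac12(t_a-\tilde t_a)$ and
$$W=\big(f'\,U_af-f\,U_af'+\tau_a\,ff'\big)\,U_a.$$
The difference $\omega-\tilde\omega$ of two connections is a tensor. Hence $W$ is independent of the frame and globally defined.

By (A.4) and (A.3),
$$\operatorname{div}_\mu W=f'\Delta_Lf-f\Delta_Rf'+ff'\big[U_a\tau_a+\tfrac12(t_a+\tilde t_a)\tau_a\big].$$
The bracket equals $\frac14\big[(2U_at_a+t_at_a)-(2U_a\tilde t_a+\tilde t_a\tilde t_a)\big]$, which is $\frac14(S_R-S_L)$ by (A.8). This proves (4.6). ∎

## B Derivation of the multiplicity formula

**Factorisation of the density.** At a point of $Z_a$, choose complements $V=V_0\oplus V_1$ and $\mathcal D=V_0\oplus\mathcal D_1$. Let $\mathcal C$ be the span of the lifts $c_i$, so that
$$TZ=V_0\oplus V_1\oplus\mathcal D_1\oplus\mathcal C.$$
The space $\mathcal D+V$ has codimension $\dim V_0$, so $r=\dim V_0$.

Under $\mathcal E$, in either argument, $V_0$ pairs only with $\mathcal C$, and $V_1$ does not pair with $\mathcal D_1$. On $V_1$ we have $\mathcal E=F$. Therefore
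$$|\det\mathcal E|=|\det F_{V_0\times\mathcal C}|^2\;\big|\det F|_{V_1}\big|\;\big|\det\mathcal E|_{\mathcal D_1}\big|=\big|\det F|_{V\oplus\mathcal C}\big|\;\big|\det\mathcal E|_{\mathcal D_1}\big|.$$
Changing the lifts by vectors in $\mathcal D+V$ leaves these factors unchanged.

The map $j_*$ identifies $\mathcal D_1$ with $TY_a$. It also identifies $\mathcal E|_{\mathcal D_1}$ with the form $\mathcal E$ of $Y_a$, because (2.5) determines both from $\rho_\pm$. Finally, $\dim Z-\dim Y_a=2m$. Hence $\mu$ is the product of $\mu_{Y_a}$ and the density $|F^m|/(m!(2\pi)^m)$ on $V\oplus\mathcal C$.

Write $\mu=\mu_a\,d^ra$, with $\mu_a$ a density on $Z_a$. Integration over the fibres gives $j_*\mu_a=\chi\,\mu_{Y_a}$, where $\chi(y)$ is the integral in (4.10).

**Independence of the base point.** Choose a local orthonormal frame $e_b$ of $p_L^*TX_L$ over $Y_a$. Pull it back to $Z_a$ and extend it locally to $Z$. The fields $U_\pm(e_b)$ are tangent to all level sets, so their divergences with respect to $\mu$ and $\mu_a$ agree.

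Along $Z_a$ these fields project to the corresponding fields on $Y_a$. Formula (A.4) involves only derivatives of the frames along the fields themselves, so it gives the same divergence on $Z_a$ and on $Y_a$. Taking the Lie derivative of $j_*\mu_a=\chi\mu_{Y_a}$ then gives $U_\pm(e_b)\chi=0$.

These fields span $TY_a$, and $Y_a$ is connected, so $\chi$ is constant on $Y_a$. Fubini's theorem now gives (4.10). ∎
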